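\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}\medskip}
\def\proof{\noindent{\it Proof: }}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\en}{\mathsf{H}}
\newcommand{\mi}{\mathsf{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Complementary Channel States and the Degrees of Freedom of the\\ $K$-User MIMO Interference Channel with Finite Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
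\maketitle

\begin{abstract}
We study the constant $K$-user MIMO interference channel in which all signals pass through the same $R$ scattering dimensions, so that the channel matrix of the whole network is generic of rank at most $R$. Full cooperation among the transmitters and among the receivers then gives at most $R$ degrees of freedom (DoF). We show that finitely many users attain this bound exactly, in one hop and with no cooperation, and we find the threshold. Single-antenna users have $R$ DoF if and only if $K\geq R^2$. If User $k$ has $M_k$ transmit and $N_k$ receive antennas, each at most $R/3$, the network has $R$ DoF if and only if $\sum_k M_kN_k\geq R^2$. The converse holds for arbitrary codes.

The threshold compares the numbers of variables and equations in one linear system. A solution turns the channel into a projection, and the scheme combines channel states whose projections add up to the identity. For the converse, we show that the decoders of any code that meets the bound are additive up to negligible entropy, which is impossible when the system has no solution.

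Far fewer users suffice to come close. For $K\geq R$, single-antenna users achieve $KR/(K+R)$ DoF. The results apply to the $R$-path propagation model for almost all antenna positions, and to two-hop networks whose $R$ relays only repeat what they hear.
\end{abstract}

\section{Introduction}

Interference alignment gives the $K$-user interference channel $K/2$ degrees of freedom, which is half of what its users would obtain by cooperating \cite{CJ}. This result and its MIMO counterparts, such as that of Wang, Gou and Jafar \cite{WGJ}, take all channel coefficients to be independent. The rank of the network therefore grows with every added user.

A fixed environment does not supply unlimited rank. With $R$ propagation paths the rank is at most $R$, however many antennas are deployed \cite{RC}, and electromagnetic arguments give similar limits for bounded regions \cite{PBT,FMM}. Once the users outnumber the paths, the question becomes how much of this physical limit they can reach on their own. The usual alignment schemes do not answer it. They separate signal from interference by using the independence of the direct and cross channels, whereas in a large matrix of low rank the cross channels determine the direct ones.

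We show that independent users can reach all of the limit, and we determine how many are needed. Our setting has two defining features.
\begin{enumerate}
\item {\bf Shared scattering:} {\it The channel from Transmitter $j$ to Receiver $k$ is $\A_k\B_j$, with the same inner dimension $R$ for all links. The factors are constant and generic. Antenna numbers may differ from node to node.}
\item {\bf No cooperation, arbitrary codes:} {\it Each transmitter knows only its own message and each receiver sees only its own antennas. The channel is known everywhere. Codes need not be linear.}
\end{enumerate}

\section{Background}

\subsection{DoF of Interference Channels with Structured Coefficients}

The single-antenna outer bound $K/2$ is due to H{\o}st-Madsen and Nosratinia \cite{HN}. It was achieved on varying channels by Cadambe and Jafar \cite{CJ} and on almost all constant channels by Motahari et al.\ \cite{MGMK}. Algebraic relations among the coefficients can lower the DoF \cite{EO,WSV}. Explicit conditions for $K/2$ are given by Stotz and B\"olcskei \cite{SB} and by G\"ul et al.\ \cite{Gul}. Dependent coefficients also arise when alignment is applied at the edges of a linearly coded network \cite{Das}. Studies of rank-deficient interference channels \cite{KRJ,Zeng} limit the rank of each link but keep different links independent.

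In our model, $R$ active single-antenna users see a generic square matrix, so these results give $R/2$ DoF. Known methods that approach a cooperative bound use further resources. Examples are hierarchical cooperation \cite{OLT}, relays that adapt to the channel \cite{JCJ,SA}, and selection from a user population that grows with the signal-to-noise ratio (SNR) \cite{TW}. The closest result is the aligned network diagonalization of Shomorony and Avestimehr \cite{SA}, which meets the cut-set bound in two hops through processing at the relays. That many users can dilute the cost of alignment was observed for cellular networks by Suh and Tse \cite{ST}. We know of no earlier scheme that attains the rank bound in our model for general $R$, nor of a converse showing when this is impossible.

\subsection{Counting Variables and Equations}

Yetis et al.\ \cite{Yetis} call a beamforming problem proper when it has enough variables for its equations. In the standard model this count does not determine the information theoretic DoF. Many proper three-user systems violate the outer bounds of \cite{WGJ}, while the schemes of \cite{CJ,MGMK} achieve DoF values that are improper. We will meet a different count, which is both necessary and sufficient.

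\section{System Model and Metrics}

Transmitter $k\in\{1,\dots,K\}$ has $M_k$ antennas and a uniformly distributed message $W_k$ for Receiver $k$, which has $N_k$ antennas. The messages are independent. Receiver $k$ observes
\begin{equation}
\bar Y_k(t)=\sum_{j=1}^K\HH_{kj}X_j(t)+Z_k(t),\qquad \HH_{kj}=\A_k\B_j,
\end{equation}
where $\A_k\in\mathbb{C}^{N_k\times R}$ and $\B_j\in\mathbb{C}^{R\times M_j}$ are constant. The noise entries are i.i.d.\ $\mathcal{CN}(0,1)$, and each transmitter has average power at most $\rho$.

Let $\theta\in\mathbb{C}^p$ list the $p=R\sum_k(M_k+N_k)$ entries of all the $\A_k$ and $\B_k$. Throughout, the channel is \emph{generic}, meaning that these entries are algebraically independent over $\mathbb{Q}$. This holds for almost every $\theta$. With $C_\Sigma(\rho)$ the sum capacity, the sum DoF are
\[
d_\Sigma=\limsup_{\rho\to\infty}\frac{C_\Sigma(\rho)}{\log\rho}.
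\]
Our achievability statements hold for the limit inferior as well.

{\it Notation:} We put $m_k=\min(M_k,N_k)$ and $m=\sum_km_k$. The matrix $\A$ stacks the $\A_k$, and $\B=[\B_1\cdots\B_K]$, so the channel of the whole network is $\HH=\A\B$. Matrix norms are Frobenius norms.

\section{Main Results}

The results are governed by the linear system
\begin{equation}\label{eq:key}
\Phi_\theta(\D):=\sum_{k=1}^K\B_k\D_k\A_k=\I_R
\end{equation}
in the unknown $M_k\times N_k$ matrices $\D_k$.

\begin{definition}
The network is \emph{$R$-proper} if (\ref{eq:key}) has at least as many variables as equations, that is, if $\sum_kM_kN_k\geq R^2$.
\end{definition}

We state the two directions separately, since each holds in a slightly wider range than their combination.

\begin{lemma}[Outer Bound]\label{lem:out}
We always have $d_\Sigma\leq R$. If $N_k\leq R/2$ and $M_k\leq R$ for all $k$, and the network is not $R$-proper, then $d_\Sigma<R$.
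\end{lemma}

\begin{lemma}[Inner Bound]\label{lem:in}
Suppose that $M_k,N_k\leq R/2$ for all $k$, that the network is $R$-proper, and that $m=2R$ or $m\geq3R$. Then $R$ DoF are achievable.
\end{lemma}

Lemma \ref{lem:out} is proved in Sections \ref{sec:prelim} and \ref{sec:outer}, and Lemma \ref{lem:in} in Section \ref{sec:inner}.

\begin{theorem}[Threshold for the Cooperative Bound]\label{thm:main}
If $M_k,N_k\leq R/3$ for all $k$, then
\[
d_\Sigma=R\quad\Longleftrightarrow\quad\sum_{k=1}^KM_kN_k\geq R^2.
\]
For single-antenna users and every $R\geq1$, we have $d_\Sigma=R$ if and only if $K\geq R^2$.
\end{theorem}

\proof If all antenna numbers are at most $R/3$, then $\sum_kM_kN_k\leq mR/3$. An $R$-proper network thus has $m\geq3R$, and the two lemmas apply. This covers single-antenna users when $R\geq3$. For $R=2$, apply Lemma \ref{lem:out} if $K<4$, and otherwise apply Lemma \ref{lem:in} to four of the users. For $R=1$ one user suffices.\QED

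Below the threshold the loss is already small when the antennas greatly outnumber the scattering dimensions.

\begin{theorem}[Approach to the Cooperative Bound]\label{thm:approx}
For arbitrary antenna numbers with $m\geq R$,
\[
\frac{mR}{m+R}\leq d_\Sigma\leq R.
\]
\end{theorem}

The proof is in Section \ref{sec:approx}.

{\it Remark:} For single-antenna users with $K\geq R\geq2$, Theorem \ref{thm:approx} and \cite{HN} give
\[
\frac{KR}{K+R}\leq d_\Sigma\leq\min\left(\frac K2,R\right).
\]
The ratio of the two bounds is at least $2/3$, and it tends to one as $K/R$ tends to one or to infinity. We do not determine the exact value for $R<K<R^2$.

\begin{corollary}[Multipath Propagation]
Let the gain from an antenna at $x\in\mathbb{R}^3$ to an antenna at $y\in\mathbb{R}^3$ be
\[
\sum_{r=1}^Rg_r\,e^{i\langle\kappa_r,y\rangle}e^{-i\langle\kappa_r',x\rangle}.
\]
Suppose that all $g_r\neq0$ and that each of the families $(\kappa_r)$, $(\kappa'_r)$ of wave vectors is linearly independent over $\mathbb{Q}$. Then Theorems \ref{thm:main} and \ref{thm:approx} hold for almost all antenna positions.
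\end{corollary}

\proof Take $e^{i\langle\kappa_r,y\rangle}$ and $g_re^{-i\langle\kappa'_r,x\rangle}$ as the entries of $\A$ and $\B$. Distinct monomials in these entries are nonzero multiples of distinct exponentials of the positions. A nonzero integer polynomial in the entries is therefore a nonzero real analytic function, and vanishes on a null set. There are countably many such polynomials.\QED

\begin{corollary}[Oblivious Relays]
Let $K$ single-antenna pairs communicate through a layer of $R$ full-duplex single-antenna relays, with generic gains on both hops and no other links. Relays that multiply their received signal by a common fixed constant and forward it attain the cut-set bound of $R$ DoF if and only if $K\geq R^2$.
\end{corollary}

\proof A small enough nonzero constant meets the relay power constraints for all $\rho\geq1$. The end-to-end channel is a fixed multiple of $\A\B$, and each receiver has Gaussian noise of fixed positive variance. Neither change affects the DoF.\QED

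\section{Understanding the Result}

\subsection{The Simplest Case: $R=2$, $K=4$}

With four single-antenna users, (\ref{eq:key}) consists of four equations in the four entries of a diagonal matrix $\D$. If $\B\D\A=\I_2$, then $(\HH\D)^2=\HH\D$. Thus scaling at the transmitters turns the channel into a projection of rank two. Its complement $\HH'=\I_4-\HH\D$ also has rank two, so it is another possible state of the network.

Suppose both states were available. The transmitters send $\D x$ over $\HH$ and $x$ over $\HH'$, and each receiver adds its two observations. The result is $x$. Four symbols arrive in two slots without interference, which gives $2$ DoF.

\subsection{Complementary Channel States}

In general we split an identity matrix of size $TR$ into $T$ projections of rank $R$, and we call the corresponding channel states \emph{complementary}. Matching channel states is the idea of ergodic alignment \cite{NGJV} and of the relaying scheme in \cite{JCJ}.

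Our channel has only one state. However, the monomial signaling of \cite{CJ,MGMK} lets a receiver read its observation as a polynomial in $\theta$. It can then evaluate this polynomial at every point over a finite field, so that one generic channel provides all finite field states in equal numbers. Nothing is wasted if almost every state can be placed in a complementary set. For this, (\ref{eq:key}) must be solvable for almost every state, which leads to the count.

For the converse, suppose that the decoders are additive maps $\varphi_k$. The signal $S=\sum_k\B_kX_k$ at the scatterers then satisfies $S=\sum_k\B_k\varphi_k(\A_kS)$. A code with $R$ DoF lets $S$ range over essentially the whole space, so this is (\ref{eq:key}) with $\varphi_k$ in place of $\D_k$. Section \ref{sec:outer} proves the required additivity from the rate alone.

\subsection{Other Key Observations}

\begin{enumerate}
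\item {\it Joint processing matters.} In the standard model with square links, splitting MIMO users into single-antenna users costs no DoF \cite{CJ}. Here it does. For $r\geq2$, nine users with $r$ antennas per node attain $R=3r$ DoF, but the $9r$ single-antenna users obtained by splitting them do not.
\item {\it The threshold is scale invariant.} It is unchanged when $R$ and all antenna numbers are multiplied by the same integer, in keeping with the spatial scale invariance proposed in \cite{WGJ}.
\item {\it Some restriction on the antennas is needed.} Two users with $3R/4$ antennas per node are $R$-proper but have only $3R/4$ DoF \cite{JF}.
\end{enumerate}

\section{DoF Outer Bounds: Preliminaries}\label{sec:prelim}

We work along a sequence $\rho\to\infty$ with arbitrary block lengths $n=n(\rho)$. A \emph{signal} is a random complex matrix $X$ with a fixed number of rows, $n$ columns, and $\mathbb{E}\|X\|^2=O(n\rho)$. Let $\lfloor X\rfloor$ round down all real and imaginary parts, and put
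\[
\en(X)=\frac{H(\lfloor X\rfloor)}{n\log\rho}.
\]
Joint entropy, conditional entropy and mutual information $\mi$ are defined in the same way from the rounded variables, so all Shannon inequalities apply. The symbols $\approx,\lesssim,\gtrsim$ denote relations that hold up to $o(1)$. We say that $Y$ \emph{determines} $X$ if $\en(X|Y)\approx0$.

\begin{lemma}\label{lem:round}
Let $\LL$ be a fixed matrix and $Y$ a signal.
\begin{enumerate}
\item[(a)] If $\mathbb{E}\|X-\LL Y\|^2=O(n)$, then $Y$ determines $X$.
\item[(b)] $\en(\LL Y)\lesssim\rank\LL$.
\end{enumerate}
\end{lemma}

\proof An integer random variable with second moment $\sigma^2$ has entropy at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. By subadditivity and concavity, $\lfloor X\rfloor-\lfloor\LL\lfloor Y\rfloor\rfloor$ has entropy $O(n)$, which proves (a). The same bound gives $\en\lesssim r$ for a signal with $r$ rows. By (a), a suitable choice of $\rank\LL$ rows of $\LL Y$ determines the others, which proves (b).\QED

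Part (a) lets us make fixed linear substitutions inside entropies, and we do so freely. In particular, for independent signals $X$ and $G$,
\begin{equation}\label{eq:sum}
\en(X+G)-\en(G)\approx\mi(X;X+G)\geq0.
\end{equation}
We say that $G$ \emph{absorbs} $X$, written $X\prec G$, if this quantity is $o(1)$ for independent versions of $X$ and $G$. This is a property of the two distributions. The next lemma collects standard facts from the entropic sumset calculus \cite{Madiman,Ruzsa,Tao}. That calculus was applied to interference channels in \cite{WSV,SB,Gul}.

\begin{lemma}\label{lem:abs}
The following hold for signals, with $G,G_1,G_2$ independent.
\begin{enumerate}
\item[(a)] If $X\prec G$, then $\LL X\prec\LL G+G_1$ for every fixed matrix $\LL$.
\item[(b)] If $X_1\prec G_1$ and $X_2\prec G_2$, then $X_1+X_2\prec G_1+G_2$, whatever the dependence between $X_1$ and $X_2$.
\item[(c)] Suppose that $X\prec X$. Let $\hat X$ be a fixed integer combination of arbitrarily dependent signals, each distributed as $X$. Then $\hat X\prec X$.
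\end{enumerate}
\end{lemma}

\proof For (a), take $X,G,G_1$ independent and use (\ref{eq:sum}) with
\[
\mi(\LL X;\LL X+\LL G+G_1)\lesssim\mi(X;X+G,G_1)=\mi(X;X+G).
\]
For (b), subadditivity gives $\en(X_1+G_1,X_2+G_2)\lesssim\en(G_1,G_2)$. Thus $(X_1,X_2)\prec(G_1,G_2)$, and we apply (a) to the addition map.

For (c), let $X',X''$ be independent copies of $X$. Then
\[
\en(X-X')+\en(X'')\lesssim\en(X-X',X+X'')\lesssim\en(X+X'')+\en(X'+X'')\approx2\en(X),
\]
so $-X\prec X$ too. Write $\hat X$ as a sum of $j\geq1$ terms distributed as $X$ or $-X$; the case $\hat X=0$ is trivial. Let $G^{(j)}$ be a sum of $j$ independent copies of $X$. By (b), $\hat X\prec G^{(j)}$. By (a) and induction, $\en(G^{(j)})\approx\en(X)$. Taking $X'$ and $G^{(j)}$ independent of $\hat X$, we obtain $\en(\hat X+X')\lesssim\en(\hat X+G^{(j)})\approx\en(X)$.\QED

\section{Information Theoretic DoF Outer Bound}\label{sec:outer}

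Full cooperation gives a point-to-point channel of rank at most $R$, so $d_\Sigma\leq R$. For the rest of this section, suppose that $N_k\leq R/2$ and $M_k\leq R$ for all $k$, and that $d_\Sigma=R$. We show that the network is $R$-proper.

\subsection{Codes that Meet the Cooperative Bound}

Choose a sequence $\rho\to\infty$ and codes with sum rate $(R-o(1))\log\rho$ and error probability $o(1)$. Let $X_k\in\mathbb{C}^{M_k\times n}$ be the codeword of User $k$, and let $X$ stack these independent codewords. Put
\[
S=\B X,\qquad Y_k=\A_kS,\qquad d_k=\en(X_k).
\]
Each entry of $Y_k-\lfloor Y_k\rfloor$ has squared modulus at most $2$. Fano's inequality and the Gaussian maximum entropy bound therefore give
\[
H(W_k\mid\lfloor Y_k\rfloor)\leq H(W_k|\bar Y_k)+I(W_k;\bar Y_k\mid\lfloor Y_k\rfloor)\leq o(n\log\rho)+nN_k\log3 .
\]
Hence $Y_k$ determines $X_k$, and $\lfloor S\rfloor$ leaves only $o(n\log\rho)$ uncertainty about all the messages. With Lemma \ref{lem:round}, this yields
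\begin{equation}\label{eq:tight}
\en(X_k|Y_k)\approx0,\qquad\sum_kd_k=\en(X)\approx\en(S)\approx R.
\end{equation}
If $\LL$ has $r$ independent rows, then $\en(\LL S)\approx r$, because $R-r$ further rows complete $\LL$ to an invertible matrix and add at most $R-r$ to the entropy. For $j\neq k$, the $N_j+N_k\leq R$ rows of $\A_j$ and $\A_k$ are independent. Therefore
\begin{equation}\label{eq:unif}
\en(Y_j)\approx\en(Y_j|Y_k)\approx N_j.
\end{equation}

\subsection{The Decoders Are Additive}

\begin{lemma}\label{lem:closed}
$X\prec X$.
\end{lemma}

\proof Fix $k$, and let $X_k'$ be an independent copy of $X_k$. For $j\neq k$, write the interference at Receiver $j$ as
\[
I_j=\HH_{jk}X_k+J,\qquad J=\sum_{l\neq j,k}\HH_{jl}X_l.
\]
By (\ref{eq:tight}) and (\ref{eq:unif}), $\en(I_j)\approx\en(Y_j|X_j)\approx N_j-d_j$. Since $Y_k$ determines $X_k$,
\[
\en(J)\approx\en(Y_j|X_j,X_k)\gtrsim\en(Y_j|X_j,Y_k)\geq\en(Y_j|Y_k)-d_j\approx N_j-d_j.
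\]
Thus $\HH_{jk}X_k\prec J$, and Lemma \ref{lem:abs}(a) gives $\HH_{jk}X_k\prec I_j$. By (\ref{eq:sum}),
\[
\mi(X_j;Y_j+\HH_{jk}X_k')\approx\en(Y_j+\HH_{jk}X_k')-\en(I_j+\HH_{jk}X_k')\gtrsim N_j-(N_j-d_j)=d_j.
\]
So the other users remain decodable when Transmitter $k$ sends the sum of two codewords.

It follows that $S+\B_kX_k'$ determines every $X_j$ with $j\neq k$. It then determines $X_k+X_k'$ as well, because $\B_k$ has full column rank. Hence
\[
R\gtrsim\en(S+\B_kX'_k)\gtrsim\sum_{j\neq k}d_j+\en(X_k+X'_k),
\]
and $\en(X_k+X_k')\lesssim d_k$. Summing over $k$ gives $\en(X+X')\lesssim\en(X)$.\QED

\begin{lemma}\label{lem:add}
Let $\hat X$ be a fixed integer combination of arbitrarily dependent copies of $X$. Then $\A_k\B\hat X$ determines $\hat X_k$, for every $k$.
\end{lemma}

\proof By Lemmas \ref{lem:closed} and \ref{lem:abs}(c), $\hat X\prec X$. Let $X'$ be a copy of $X$ independent of $\hat X$, and put $G=\hat X+X'$. By Lemma \ref{lem:abs}(a), $\en(\LL G)\approx\en(\LL X)$ for every fixed $\LL$. Therefore
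\[
\en(\hat X_k|\A_k\B\hat X)\approx\en(G_k|\A_k\B G,X')\leq\en(G_k,\A_k\B G)-\en(\A_k\B G)\approx\en(X_k|Y_k)\approx0.
\]
\QED

\subsection{Networks that Are Not $R$-Proper}

Suppose that $\sum_kM_kN_k<R^2$. We derive a contradiction in three steps.

\emph{Step 1: An algebraic certificate.} Over the field $\mathbb{K}=\mathbb{Q}(\theta)$, the image of $\Phi_\theta$ is a proper subspace of $\mathbb{K}^{R\times R}$. Invertible rational matrices span $\mathbb{K}^{R\times R}$, so some $g\in GL_R(\mathbb{Q})$ lies outside the image. By genericity, the substitution $\A\mapsto\A g^{-1}$, $\B\mapsto\B$ is an automorphism of $\mathbb{K}$. Applied to a solution of (\ref{eq:key}), it would place $g$ in the image. Hence $\I_R$ is not in the image.

By duality there is $\Gamma\in\mathbb{K}^{R\times R}$ with
\begin{equation}\label{eq:cert}
\A_k\Gamma\B_k=0\quad\text{for all }k,\qquad\tr\Gamma\neq0.
\end{equation}
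Clear denominators and expand in monomials. This gives $\Gamma=\sum_{i=1}^s\alpha_i\beta_i$, where each $\alpha_i$ is a column of integer polynomials in the entries of $\A$, and each $\beta_i$ is a row of integer polynomials in the entries of $\B$. Write the $l$th entry of $\beta_i\B_k$ as
\begin{equation}\label{eq:expand}
(\beta_i\B_k)_l=\sum_\nu c_i^{kl\nu}\,\nu,\qquad c_i^{kl\nu}\in\mathbb{Z},
\end{equation}
where $\nu$ runs over finitely many monomials in the entries of $\B$. By genericity, $\A_k\Gamma\B_k=0$ is a polynomial identity. Comparing the coefficients of $\nu$ in its $l$th column gives
\begin{equation}\label{eq:rel}
\sum_{i=1}^sc_i^{kl\nu}\A_k\alpha_i=0\qquad\text{for all }k,l,\nu.
\end{equation}

\emph{Step 2: Codewords that differ along the certificate.} Take independent copies $X^{(1)},\dots,X^{(s)}$ of $X$, and let $\Sigma$ stack the signals $\B X^{(i)}$. Then $\en(\Sigma)\approx sR$. Let $\alpha\in\mathbb{C}^{sR}$ stack the $\alpha_i$; it is nonzero by (\ref{eq:cert}). Fix an $(sR-1)\times sR$ matrix $\mathbf{Q}$ with kernel $\mathbb{C}\alpha$, and a row $\lambda$ with $\lambda\alpha=1$.

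Draw a second tuple $(\tilde X^{(i)})_i$ that is conditionally independent of the first, and has the same conditional distribution, given $\lfloor\mathbf{Q}\Sigma\rfloor$. This is the copy construction familiar from \cite{ZY}. Every $\tilde X^{(i)}$ is distributed as $X$, and $\lfloor\mathbf{Q}\tilde\Sigma\rfloor=\lfloor\mathbf{Q}\Sigma\rfloor$. Put
\[
\Delta^{(i)}=X^{(i)}-\tilde X^{(i)},\qquad u=\lambda(\Sigma-\tilde\Sigma).
\]
The entries of $\mathbf{Q}(\Sigma-\tilde\Sigma)$ are bounded, so entrywise
\begin{equation}\label{eq:line}
\B\Delta^{(i)}=\alpha_iu+O(1).
\end{equation}
By conditional independence,
\begin{equation}\label{eq:u}
\en(u)\gtrsim\en(\lambda\Sigma\mid\lambda\tilde\Sigma,\mathbf{Q}\Sigma)=\en(\lambda\Sigma\mid\mathbf{Q}\Sigma)\approx\en(\Sigma)-\en(\mathbf{Q}\Sigma)\gtrsim1.
\end{equation}

\emph{Step 3: Cancellation.} Put $\hat X^{kl\nu}=\sum_ic_i^{kl\nu}\Delta^{(i)}$. By (\ref{eq:rel}) and (\ref{eq:line}), the entries of $\A_k\B\hat X^{kl\nu}$ are bounded. Lemma \ref{lem:add} therefore gives $\en(\hat X_k^{kl\nu})\approx0$. On the other hand, (\ref{eq:line}) and (\ref{eq:expand}) give
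\[
(\tr\Gamma)\,u+O(1)=\sum_i\beta_i\B\Delta^{(i)}=\sum_{k,l,\nu}\nu\,\big(\hat X_k^{kl\nu}\big)_l,
\]
where the last subscript selects row $l$. The right side is a fixed linear combination of signals with entropy $o(1)$. Since $\tr\Gamma\neq0$, we get $\en(u)\approx0$, contradicting (\ref{eq:u}). This proves Lemma \ref{lem:out}.\QED

\section{DoF Achievability}\label{sec:inner}

Let $q$ be a prime. A \emph{state} is a point $\omega\in\Omega=\F^p$, that is, a choice of all matrices $\A_k,\B_k$ over $\F$. A random object is \emph{almost uniform} if its total variation distance from the uniform distribution tends to zero as $q\to\infty$. All matrix sizes stay fixed in this limit.

\subsection{From Finite Field States to the Constant Channel}

A \emph{$T$-slot scheme} for $(s_1,\dots,s_K)$ consists of states $\omega_1,\dots,\omega_T$ and matrices $\V_k(t)\in\F^{M_k\times s_k}$, $\U_k(t)\in\F^{s_k\times N_k}$ such that
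\[
\sum_{t=1}^T\U_k(t)\A_k(\omega_t)\B_j(\omega_t)\V_j(t)=\begin{cases}\I_{s_k},&j=k,\\0,&j\neq k.\end{cases}
\]
It delivers $s_k$ symbols to User $k$ over the noiseless channels with these states.

\begin{lemma}\label{lem:emul}
Fix $T$ and $(s_k)$. Suppose that for all large primes $q$ there is a random $T$-slot scheme in which each $\omega_t$ is almost uniform. Then every generic constant channel achieves $\sum_ks_k/T$ DoF.
\end{lemma}

The states may depend on one another arbitrarily. The proof uses the monomial signaling of \cite{CJ,MGMK}. Reading the received coefficients as a noiseless linear channel is also central to \cite{SA}.

\medskip
\proof Call one use of every state a \emph{sweep}.

\emph{Step 1: Scheduling.} Let $\pi_t$ be the distribution of $\omega_t$. Give each scheme a weight $w$ equal to its probability times $\prod_t\min\{1,1/(|\Omega|\pi_t(\omega_t))\}$. The total weight is at least
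\[
1-\sum_t\sum_\omega\big(\pi_t(\omega)-1/|\Omega|\big)^+=1-o(1).
\]
For each $t$ and $\omega$, the schemes with $\omega_t=\omega$ have total weight at most $1/|\Omega|$. In $L$ sweeps we can therefore run each scheme $\lfloor L|\Omega|w/T\rfloor$ times, using no state more than $L$ times. As $L\to\infty$, User $k$ receives $(1-\epsilon_q)q^ps_k/T$ symbols per sweep, where $\epsilon_q\to0$ as $q\to\infty$.

\emph{Step 2: One sweep as one complex number.} Every function $\Omega\to\F$ is represented by a polynomial $x$ in $p$ variables, with degree less than $q$ in each variable and coefficients in $\{0,\dots,q-1\}$. Each transmit antenna forms the polynomial of its inputs for the sweep and sends the complex number $x(\theta)$.

Without noise, a receive antenna obtains $y(\theta)$. Here $y$ is an integer polynomial whose values on $\Omega$, modulo $q$, are that antenna's outputs for the sweep. It has degree at most $q$ in each variable and coefficients in $[0,Cq]$, where $C=R\sum_kM_k$. Differences of such polynomials lie in a set $\mathcal{E}$ of integer polynomials of size
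\[
|\mathcal{E}|=(2Cq+1)^{(q+1)^p}.
\]
By genericity, $\delta=\min\{|e(\theta)|:e\in\mathcal{E},\,e\neq0\}$ is positive.

\emph{Step 3: Many sweeps in one channel use.} Draw $\gamma_1,\dots,\gamma_L$ independently and uniformly from the unit disc. For a nonzero tuple $(e_l)\in\mathcal{E}^L$,
\[
\Pr\Big\{\Big|\sum_l\gamma_le_l(\theta)\Big|\leq\eta\Big\}\leq(\eta/\delta)^2.
\]
By a union bound, we can fix the $\gamma_l$ so that all these sums exceed $\eta=\frac12\delta|\mathcal{E}|^{-L/2}$ in modulus. Every transmit antenna sends
\[
\frac{c\sqrt\rho}{L}\sum_{l=1}^L\gamma_lx_l(\theta),
\]
where $x_l$ is its polynomial for sweep $l$, and $c>0$ is a constant, independent of $\rho$ and $L$, that meets the power constraint.

Take $L=\lfloor(1-\epsilon)\log\rho/\log|\mathcal{E}|\rfloor$. At each receive antenna, distinct tuples $(y_l)$ are at distance at least $c\delta\rho^{\epsilon/2}/(2L)$, which tends to infinity. All $L$ sweeps are thus recovered with probability tending to one.

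Let all data symbols be independent and uniform. By Fano's inequality, the mutual information between the data of User $k$ and its channel output is asymptotic to the entropy of the data. Random coding across channel uses achieves these mutual informations simultaneously. The DoF of User $k$ are at least
\[
(1-\epsilon)(1-\epsilon_q)\,\frac{q^p\log q}{(q+1)^p\log(2Cq+1)}\cdot\frac{s_k}{T}.
\]
Let $\epsilon\to0$ and $q\to\infty$.\QED

\subsection{Case: Arbitrary Antenna Numbers with $m\geq R$}\label{sec:approx}

We prove Theorem \ref{thm:approx}. Each user activates $m_k$ antennas at both ends, which gives $m$ single-antenna pairs. In this subsection $\A$ and $\B$ denote the active rows and columns. For $t=1,\dots,m$, let $J_t=\{t,\dots,t+R-1\}$, with indices modulo $m$.

Draw a uniform state, conditioned on the invertibility of the $R\times R$ submatrix of $\A$ with rows $J_t$, for every $t$. This event has probability $1-o(1)$. Let $\mathbf{E}_t$ be the $R\times m$ matrix that has the inverse of this submatrix in the columns $J_t$ and is zero elsewhere.

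Use $R$ slots with the state $(\A,\B)$. In the $l$th of them, send a fresh vector $x^{(l)}\in\F^m$ and receive $y^{(l)}$. Then, for each $t$, use the state $(\A,\B+\mathbf{E}_t)$ to send $x(t)=\sum_lt^{l-1}x^{(l)}$ and receive $y(t)$. Since $\mathbf{E}_t$ depends only on $\A$, every state is almost uniform. Moreover,
\[
y(t)-\sum_{l=1}^Rt^{l-1}y^{(l)}=\A\mathbf{E}_t\,x(t),
\]
and for $j\in J_t$ the $j$th entry of the right side is $x_j(t)$. Each pair lies in $R$ of the sets $J_t$. For $q>m$, it recovers its $R$ symbols by polynomial interpolation. The scheme delivers $mR$ symbols in $m+R$ slots, and Lemma \ref{lem:emul} applies.\QED

\subsection{Case: $R$-Proper Networks}

We now assume the hypotheses of Lemma \ref{lem:in}. We first show that (\ref{eq:key}) is solvable for most states. We then construct complementary projections and turn them into channel states.

\subsubsection{Solvability}

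The following dimension count is of the kind used for general quiver representations \cite{Schofield}.

\begin{lemma}\label{lem:onto}
The map $\Phi_\omega$ is onto $\F^{R\times R}$ for all but a fraction $o(1)$ of the states.
\end{lemma}

\proof First work over $\mathbb{C}$. The map fails to be onto exactly when some $\Gamma\neq0$ satisfies $\A_k\Gamma\B_k=0$ for all $k$. Fix $\Gamma$ of rank $r$, and consider one user with antenna numbers $M,N$.

The condition $\rank(\Gamma\B_k)=i$ has codimension $(r-i)(M-i)$. Given such a $\B_k$, the equation $\A_k\Gamma\B_k=0$ imposes $Ni$ further conditions. With $j=r-i$, the total codimension is $MN-(M-i)(N-j)$. We claim that
\[
(M-i)(N-j)\leq MN(1-r/R)^2.
\]
If $j\geq N$, the left side is nonpositive. Otherwise $M,N\leq R/2$ gives
\[
(1-i/M)(1-j/N)\leq(1-2i/R)(1-2j/R)\leq(1-r/R)^2.
\]
User $k$ therefore contributes codimension at least $M_kN_k\,r(2R-r)/R^2$. Since the network is $R$-proper, the users together contribute at least $r(2R-r)$.

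Up to scaling, the matrices of rank $r$ form a variety of dimension $r(2R-r)-1$. Hence the channels that admit some $\Gamma\neq0$ lie in a proper subvariety. Some $R^2\times R^2$ minor of $\Phi$ is thus a nonzero integer polynomial in the channel entries. For large $q$ it is nonzero modulo $q$, and vanishes on a fraction $O(1/q)$ of $\Omega$.\QED

\subsubsection{Complementary Projections}

For $c\geq r$, let
\[
\mathcal{P}(c,r)=\{(a,b)\in\F^{c\times r}\times\F^{r\times c}:ba=\I_r\}.
\]
This set has $(1-o(1))q^{2cr-r^2}$ elements, and $GL_c(\F)$ acts transitively on it by $(a,b)\mapsto(ga,bg^{-1})$. Replacing $\I_r$ by another invertible matrix changes neither the size nor the transitivity.

If $c=r_1+\dots+r_j$, draw $g$ uniformly from $GL_c(\F)$. Cut $g$ into column blocks $a_i$ and $g^{-1}$ into row blocks $b_i$, of sizes $r_i$. Then $\sum_ia_ib_i=\I_c$, and each $(a_i,b_i)$ is uniform on $\mathcal{P}(c,r_i)$. We call this a \emph{random splitting}.

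\begin{lemma}\label{lem:proj}
There are an integer $T$, a set of $TR$ streams divided among the users, and for each slot $t\leq T$ a set of $m$ active streams, of which $m_k$ belong to User $k$, with the following property. There exist random pairs $(a_t,b_t)$, each almost uniform on $\mathcal{P}(m,R)$, such that
\[
\sum_{t=1}^Ta_tb_t=\I_{TR},
\]
where $a_tb_t$ acts on the streams active in slot $t$ and is extended by zero.
\end{lemma}

\proof If $R$ divides $m$, take $T=m/R$, let all streams be active, and use a random splitting.

Otherwise $m>3R$. Put $T=\lceil m/R\rceil\geq4$, $e=TR-m<R$ and $c=m-e$. Choose integers $0\leq e_k\leq m_k$ with sum $e$. Form two sets $E_1,E_2$ of $e$ streams, each containing $e_k$ streams of User $k$. Form a third set $E_0$ of $c$ streams, containing $m_k-e_k$ streams of User $k$. There are $c+2e=TR$ streams in all. Divide the slots into two families of sizes $T_1=2$ and $T_2=T-2$. In family $i$, the active streams are $E_i\cup E_0$.

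Put $r_i=T_iR-e$. Then $r_i>R$ and $r_1+r_2=c$. Take a random splitting $\I_c=g_1h_1+g_2h_2$ with ranks $r_1,r_2$. Independently, for each $i$, take a random splitting of $\I_{T_iR}$ into $T_i$ pairs $(\tilde a_t,\tilde b_t)$ of rank $R$. For $t$ in family $i$, set
\[
a_t=\diag(\I_e,g_i)\,\tilde a_t,\qquad b_t=\tilde b_t\,\diag(\I_e,h_i).
\]
Then $b_ta_t=\I_R$. The sum of $a_tb_t$ over family $i$ is $\diag(\I_e,g_ih_i)$, so the total is the identity.

It remains to check the distributions. Let $a'$ be the first $e$ rows of $\tilde a_t$ and $b'$ the first $e$ columns of $\tilde b_t$. There are $(1-o(1))q^{2eR}$ pairs $(a',b')$ with $\I_R-b'a'$ invertible. Each has the same number of completions in $\mathcal{P}(T_iR,R)$, namely $|\mathcal{P}(r_i,R)|$. These pairs are thus equally likely, and by the size formula their total probability is $1-o(1)$.

Given such a pair, the remaining blocks of $(a_t,b_t)$ have a $GL_c(\F)$-invariant distribution. By transitivity, they are uniform among the $|\mathcal{P}(c,R)|$ completions of $(a',b')$ in $\mathcal{P}(m,R)$. By the size formula again, these completions make up a fraction $1-o(1)$ of $\mathcal{P}(m,R)$.\QED

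\subsubsection{From Projections to Channel States}

Consider one slot, with pair $(a,b)$. Let $a^{k}$ be the $m_k$ rows of $a$, and $b^{k}$ the $m_k$ columns of $b$, that belong to User $k$. Draw $\U_k\in\F^{m_k\times N_k}$ and $\V_k\in\F^{M_k\times m_k}$ independently and uniformly among the matrices of rank $m_k$. Then draw the state uniformly subject to
\begin{equation}\label{eq:lift}
\U_k\A_k=a^k,\qquad\B_k\V_k=b^k\qquad\text{for all }k.
\end{equation}
Do this in every slot, extending the filters by zero on the inactive streams. By Lemma \ref{lem:proj}, the result is a $T$-slot scheme that delivers $TR$ symbols. We must show that each state is almost uniform. For this we may take $(a,b)$ exactly uniform on $\mathcal{P}(m,R)$.

Consider an auxiliary experiment. The state $\omega$ is uniform, the full rank filters are drawn independently of it, and (\ref{eq:lift}) defines $(a,b)$. Then $(a,b)$ is uniform over all pairs of matrices and independent of the filters. Our slot is therefore this experiment conditioned on the event
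\[
\mathcal{A}=\{ba=\I_R\}=\{\Phi_\omega(\D)=\I_R\},\qquad\D_k=\V_k\U_k.
\]
By the size formula, $\Pr(\mathcal{A})=(1-o(1))q^{-R^2}$. Since $m_k=\min(M_k,N_k)$, the tuple $\D$ is uniform over the tuples of full rank matrices, which are a fraction $1-o(1)$ of all tuples.

Call $\omega$ \emph{good} if $\Phi_\omega$ is onto. For good $\omega$ we have $\Pr(\mathcal{A}|\omega)\leq(1+o(1))q^{-R^2}$, and hence
\begin{equation}\label{eq:load}
\Pr(\omega|\mathcal{A})\leq\frac{1+o(1)}{|\Omega|},
\end{equation}
uniformly in $\omega$. For $g\in GL_R(\F)$, the substitution $\A\mapsto\A g$ preserves both the auxiliary distribution and goodness, and it replaces $ba$ by $bag$. Therefore
\[
\Pr(\text{good}\mid\mathcal{A})=\Pr(\text{good}\mid ba\text{ is invertible})=1-o(1).
\]
The last step uses Lemma \ref{lem:onto} and the fact that $ba$ is invertible with probability $1-o(1)$. Together with (\ref{eq:load}), this shows that the state is almost uniform. Lemma \ref{lem:emul} now gives $TR/T=R$ DoF, which proves Lemma \ref{lem:in}.\QED

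\section{Conclusion}

When all users share $R$ scattering dimensions, a finite number of them can attain the DoF of a fully cooperative MIMO link. For nodes with at most $R/3$ antennas, this happens exactly when $\sum_kM_kN_k\geq R^2$. Achievability rests on complementary channel states, and the converse on the additivity that full rate forces on the decoders. Both reduce to the solvability of the same linear system.

Several questions remain. Below the threshold we have bounds on $d_\Sigma$ but not its exact value. For larger nodes the count alone is not sufficient, and the full criterion is unknown. Finally, like other schemes based on monomial signaling, ours needs exact channel knowledge and very high SNR, and we do not know how much of the gain survives at moderate SNR.

\end{document}
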